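\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage,microtype}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rank}{\mathop\mathrm{rank}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\RP}{\mathrm{RP}}

\begin{document}

\title{The complexity of counting conjugacy classes,\\ and homomorphisms into permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The order of a permutation group can be found from its generators in polynomial time. We show that finding its number of conjugacy classes is \#P-hard, and that approximating this number within a factor $2^{cn}$ is NP-hard, where $n$ is the degree and $c>0$ is a constant. For every prime $p$, both results hold for $p$-groups of nilpotency class two with orbits of bounded size. It follows that conjugacy classes cannot be sampled almost uniformly in polynomial time unless $\NP=\RP$. We also give a dichotomy: for any fixed finitely generated group $\Gamma$, counting homomorphisms from $\Gamma$ to a solvable permutation group is \#P-hard, except when these counts are always the same as for a free group.
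\end{abstract}

\section{Introduction}

Let $G \le S_n$ be a permutation group, given by a list of generators. Its \emph{class number} $k(G)$ is the number of its conjugacy classes, or equivalently of its irreducible complex characters. By the orbit-counting lemma,
\begin{equation}
\label{eq:pairs}
k(G) = \frac{\abs{\{(g,h) \in G^2 : gh=hg\}}}{\abs{G}} = \frac{\abs{\Hom(\Z^2,G)}}{\abs{G}} \, .
\end{equation}
Although $G$ can be exponentially large, we can compute its order and a composition series, and draw uniformly random elements, in polynomial time. For $p$-groups we can also test conjugacy and find centralizers~\cite{luks,seress}. One might hope that these tools suffice to compute $k(G)$. To our knowledge the complexity of this problem has not been determined. We find that it is hard even for groups that are very nearly abelian.
\begin{theorem}
\label{thm:exact}
For every prime $p$, computing $k(G)$ is \#P-hard under Turing reductions, even for permutation $p$-groups of nilpotency class at most $2$ whose orbits have size at most $p^3$.
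\end{theorem}
\noindent
Class $2$ cannot be lowered, since $k(G)=\abs{G}$ when $G$ is abelian.

Our second result rules out even very rough estimates.
\begin{theorem}
\label{thm:approx}
For every prime $p$ there is a constant $c>0$ such that approximating $k(G)$ within a factor $2^{cn}$ is NP-hard, even for $p$-groups $G \le S_n$ of nilpotency class at most $2$ with orbits of bounded size.
\end{theorem}
\noindent
Liebeck and Pyber~\cite{liebeck-pyber} proved that $k(G) \le 2^{n-1}$ for all $G \le S_n$. So up to the value of $c$, no efficient algorithm improves on the one that ignores its input, unless $\mathrm{P}=\NP$.

The closest earlier hardness results concern a different action of $G$, on words of length $n$. Goldberg~\cite{goldberg} showed that counting its orbits is \#P-hard. Goldberg and Jerrum~\cite{gj-matroid} used the Tutte polynomial of a binary matroid to show that approximating their number is at least as hard as approximately counting independent sets in bipartite graphs. From these papers we take the idea of encoding a spin system in a subgroup of a product of small groups. The groups in~\cite{gj-matroid} are abelian, so their class numbers are easy to compute.

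On the algebraic side, O'Brien and Voll~\cite{obrien-voll} expressed class numbers of $p$-groups in terms of ranks of matrices of linear forms, and Rossmann~\cite{rossmann-graphical} counted the classes of certain groups built from graphs. As functions of the size of the ground field, class numbers of unipotent groups need not be polynomials~\cite{halasi-palfy}, and can behave as wildly as point counts of varieties~\cite{rossmann-wild}. In our setting the field is fixed, and the groups must have faithful permutation representations of small degree.

Jerrum~\cite{jerrum} introduced a Markov chain, the \emph{Burnside process}, for sampling orbits. It can mix slowly on words~\cite{gj-burnside}. For conjugation it moves from $g$ to a random element that commutes with $g$, and Diaconis and Zhong~\cite{diaconis-zhong} have used it to estimate class numbers of unitriangular groups. Theorem~\ref{thm:approx} limits this method along with all others.
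\begin{corollary}
\label{cor:sample}
Unless $\NP=\RP$, no algorithm running in time polynomial in $n$ and $1/\eta$ outputs an element of $G$ whose conjugacy class is within total variation distance $\eta$ of uniform. This holds even for $p$-groups of class at most $2$.
\end{corollary}

In view of~\eqref{eq:pairs}, we can ask what happens when $\Z^2$ is replaced by another fixed group $\Gamma$. This amounts to counting the solutions in $G$ of a fixed system of equations without constants. It is the reverse of the more familiar problem in which $G$ is fixed and the equations are the input~\cite{nordh-jonsson,kuperberg-samperton}. If $\Gamma$ is free of rank $d$, the answer is $\abs{G}^d$. For solvable $G$, there is no other source of tractability.
\begin{theorem}
\label{thm:dichotomy}
Let $\Gamma$ be a finitely generated group, and let $\cC$ be the class of finite solvable groups, or of finite $p$-groups for a prime $p$. Either there is an integer $d$ such that $\abs{\Hom(\Gamma,G)}=\abs{G}^d$ for all $G \in \cC$, or computing $\abs{\Hom(\Gamma,G)}$ is \#P-hard under Turing reductions for permutation groups $G \in \cC$ with orbits of bounded size.
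\end{theorem}
\noindent
For example, counting the involutions in a permutation $2$-group is \#P-hard.

Call $\Gamma$ \emph{solvably free} if the first alternative holds for solvable groups. A perfect group is solvably free with $d=0$, but we can say more if $G$ is allowed to be nonsolvable.
\begin{corollary}
\label{cor:index}
If $\Gamma$ is finitely generated and some subgroup of finite index is not solvably free, then computing $\abs{\Hom(\Gamma,G)}$ is \#P-hard under Turing reductions for permutation groups with orbits of bounded size.
\end{corollary}

We prove inapproximability only for $\Gamma=\Z^2$, but we expect it to hold much more widely.
\begin{conjecture}
\label{conj}
If $\Gamma$ is finitely generated and not solvably free, then approximating $\abs{\Hom(\Gamma,G)}$ within a factor $2$ is NP-hard for solvable permutation groups $G$.
\end{conjecture}

\section{\#P-hardness from fiber products and the Potts model}

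\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We describe the construction in the generality that we will need for Theorem~\ref{thm:dichotomy}. Fix a surjective homomorphism $\pi : K \to Q$ of finite groups, where $Q$ is abelian and written additively. For a directed multigraph $H=(V,E)$, let
\[
G_H = \left\{ (a,b) \in Q^V \times K^E \,:\, \pi(b_e) = a_u - a_v \text{ for every edge } e=(u,v) \right\} .
\]
Since $Q$ is abelian this is a group, and its order is $\abs{Q}^{\abs{V}} \abs{\ker \pi}^{\abs{E}}$. It acts faithfully on $\abs{V}$ copies of $Q$ and $\abs{E}$ copies of $K$, with each coordinate acting on its own copy by left multiplication. Its orbits thus have size at most $\abs{K}$. We obtain generators in polynomial time by taking generators of $(\ker \pi)^E$, together with one preimage in $G_H$ of each standard generator of $Q^V$.

Now let $\Gamma$ be finitely generated, and let $A=\Hom(\Gamma,Q)$. This is a finite abelian group. For $\phi \in A$, write $\ell(\phi)$ for the number of \emph{lifts} of $\phi$, that is, of homomorphisms $\psi : \Gamma \to K$ with $\pi \circ \psi = \phi$. A homomorphism $\Gamma \to G_H$ consists of an element $\sigma_v \in A$ for each vertex, and a lift of $\sigma_u-\sigma_v$ for each edge $(u,v)$. Therefore
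\begin{equation}
\label{eq:spin}
\abs{\Hom(\Gamma,G_H)} = \sum_{\sigma : V \to A} \; \prod_{(u,v) \in E} \ell(\sigma_u-\sigma_v) \, .
\end{equation}

We apply this with $\Gamma=\Z^2$ and $Q=\Z_p$. For $K$ we take the Heisenberg group, namely $\F_p^3$ with the product
\[
(x,y,z)(x',y',z') = (x+x',\,y+y',\,z+z'+xy') \, ,
\]
and we let $\pi(x,y,z)=x$. Then $G_H$ is a $p$-group of class at most $2$. An element of $A$ is a pair $(x,x') \in \F_p^2$, and a lift is a choice of $y,y',z,z'$ with $xy'=x'y$. Hence $\ell(0)=p^4$, while $\ell(\phi)=p^3$ for $\phi \ne 0$. Since $\abs{G_H}=p^{\abs{V}+2\abs{E}}$, equations~\eqref{eq:pairs} and~\eqref{eq:spin} give
\[
k(G_H) = p^{\abs{E}-\abs{V}} \sum_{\sigma : V \to \F_p^2} p^{m(\sigma)} \, ,
\]
where $m(\sigma)$ counts the edges whose endpoints receive the same value.

The sum is the partition function of the Potts model with $q=p^2$ colors, and it does not depend on the directions of the edges. If $H$ is connected, the standard identity
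\[
\sum_{\sigma} y^{m(\sigma)} = q \,(y-1)^{\abs{V}-1} \; T\!\left(H;\, 1+\frac{q}{y-1},\, y\right)
\]
expresses it through the Tutte polynomial $T$. We conclude that
\begin{equation}
\label{eq:tutte}
k(G_H) = p^{\abs{E}-\abs{V}+2} \,(p-1)^{\abs{V}-1} \; T\!\left(H;\, 1+\frac{p^2}{p-1},\, p\right) .
\end{equation}
As a check, a single edge gives $G_H \cong \Z_p \times K$, which has $p(p^2+p-1)$ classes.

By a theorem of Vertigan~\cite{vertigan}, evaluating $T(H;x,y)$ at a fixed rational point with $x,y>1$ and $(x-1)(y-1)>2$ is \#P-hard under Turing reductions, even for planar $H$. We may assume $H$ is connected, since $T$ is multiplicative over components. The point in~\eqref{eq:tutte} has $(x-1)(y-1)=p^2 \ge 4$, so the theorem applies.
\end{proof}

\section{Inapproximability from ranks and independent sets}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The Potts model in~\eqref{eq:tutte} is ferromagnetic, so neighboring vertices prefer to agree. To encode independent sets we need them to repel each other, and we arrange this with a larger family of groups.

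Let $M_1(\lambda),\ldots,M_J(\lambda)$ be matrices whose entries are linear forms in $\lambda \in \F_p^m$, where $M_j$ has $r_j$ rows and $s_j$ columns. Let $G$ consist of all triples $(x,y,z)$ with $x \in \bigoplus_j \F_p^{r_j}$, $y \in \bigoplus_j \F_p^{s_j}$ and $z \in \F_p^m$, with the product
\[
(x,y,z)(x',y',z') = \bigl(x+x',\,y+y',\,z+z'+\beta(x,y')\bigr) \, .
\]
Here $\beta$ is the bilinear map with values in $\F_p^m$ defined by
\[
\lambda \cdot \beta(x,y) = \sum_j x_j^T M_j(\lambda) \, y_j \quad \text{for all } \lambda \, .
\]
Then $G$ is a $p$-group of class at most $2$ and order $p^{N+m}$, where $N=\sum_j (r_j+s_j)$.

Two elements commute exactly when $\beta(x,y')-\beta(x',y)=0$. Let $\omega$ be a primitive complex $p$th root of unity. The indicator of this event is the average over $\lambda$ of $\omega^{\lambda \cdot (\beta(x,y')-\beta(x',y))}$. For any matrix $M$, the average of $\omega^{\pm x^T M y}$ over $x$ and $y$ is $\Pr[My=0]=p^{-\rank M}$. Thus~\eqref{eq:pairs} gives the following rank formula, of the kind found in~\cite{obrien-voll}:
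\begin{equation}
\label{eq:rank}
k(G) = p^N Z \quad \text{where} \quad Z = \sum_{\lambda \in \F_p^m} \, \prod_{j=1}^J p^{-2 \rank M_j(\lambda)} \, .
\end{equation}

Next we represent $G$ by permutations. Let $\mathbf{e}_1,\ldots,\mathbf{e}_m$ be the standard basis of $\F_p^m$, and let $J_i$ be the set of $j$ with $M_j(\mathbf{e}_i) \ne 0$. For each $i$, let $(x,y,z)$ act on $\F_p \times \bigoplus_{j \in J_i} \F_p^{s_j}$ by
\[
\bigl(\tau, (u_j)\bigr) \;\mapsto\; \Bigl( \tau + z_i + \sum_{j \in J_i} x_j^T M_j(\mathbf{e}_i) \,u_j , \; (u_j+y_j) \Bigr) \, .
\]
Composing two such maps reproduces the product in $G$, so this is an action. We also let each of the $N$ coordinates of $(x,y)$ act by translation on its own copy of $\F_p$. An element that acts trivially on these last copies has $x=y=0$, and if it acts trivially on the other sets then $z=0$ too. So the action on the disjoint union is faithful. The triples with a single nonzero coordinate generate $G$. If the matrices have bounded size and each variable occurs in a bounded number of them, then the orbits have bounded size and the degree is $O(m+J)$.

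Now let $H=(V,E)$ be a $3$-regular graph on $\nu$ vertices, with independence number $\alpha$. There is a constant $\delta>0$ such that approximating $\alpha$ within an additive error $\delta \nu$ is NP-hard~\cite{alimonti-kann,chlebik}. Let $t$ and $w$ be positive integer constants, to be chosen below. For each edge $e=\{u,v\}$ and each $1 \le i \le t$, we introduce three variables and the matrix
\begin{equation}
\label{eq:gadget}
\begin{pmatrix} \mu_{e,i} & \lambda_{u,e,i} \\ \lambda_{v,e,i} & 0 \end{pmatrix} .
\end{equation}
For each vertex $v$, let $\lambda_v$ be the row vector formed by its $3t$ variables $\lambda_{v,e,i}$. We include $w$ copies of this $1 \times 3t$ matrix.

To evaluate $Z$, first sum over the $\mu$'s. Suppose the off-diagonal entries of~\eqref{eq:gadget} are $a$ and $b$. The rank is $2$ if both are nonzero, and $1$ if exactly one is. If $a=b=0$, it is $0$ or $1$ according to whether $\mu_{e,i}$ is zero or not. The sum over $\mu_{e,i}$ therefore contributes
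\[
g(a,b) = \begin{cases}
1+(p-1)/p^2 & \text{if $a=b=0$,} \\
1/p & \text{if exactly one of $a,b$ is zero,} \\
1/p^3 & \text{if $ab \ne 0$.}
\end{cases}
\]
With $\eps=p^{-2w}$, the $w$ matrices at a vertex $v$ contribute
\[
(1-\eps) \,\mathbf{1}[\lambda_v=0] + \eps \, .
\]
Expand the product of these factors, and let $S$ be the set of vertices at which we take the second term. The variables of vertices outside $S$ are then zero, and those of vertices in $S$ are unconstrained. The remaining sum factors over the pairs $(e,i)$, giving
\[
Z = \sum_{S \subseteq V} \eps^{\abs{S}} (1-\eps)^{\nu-\abs{S}} \prod_{e \in E} h_{\abs{e \cap S}}^{\,t} \, ,
\]
where, writing $\rho=(p-1)/p$,
\[
h_0 = g(0,0) = 1+\frac{\rho}{p} \, , \qquad
h_1 = \sum_a g(a,0) = h_0+\rho \, , \qquad
h_2 = \sum_{a,b} g(a,b) = h_0+2\rho+\frac{\rho^2}{p} \, .
\]
Since $h_0<2 \le p$, we have $h_1^2-h_0h_2 = \rho^2(1-h_0/p) > 0$. Thus
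\[
\gamma = h_0 h_2 / h_1^2 < 1 \, ,
\]
and this is the repulsion we wanted. Let $e(S)$ be the number of edges inside $S$. Using $3$-regularity, we obtain
\begin{equation}
\label{eq:hardcore}
Z = (1-\eps)^\nu \, h_0^{t\abs{E}} \sum_{S \subseteq V} \zeta^{\abs{S}} \, \gamma^{\,t\,e(S)}
\quad \text{where} \quad
\zeta = \frac{(h_1/h_0)^{3t}}{p^{2w}-1} \, .
\end{equation}

We finish with the usual large-fugacity argument for the hard-core model (see e.g.~\cite{luby-vigoda}). Fix $L \ge 2$ with $2/\log_2 L < \delta$. Choose $t$ so large that
\[
\gamma^t \le \frac{1}{2p^2L} \quad \text{and} \quad (h_1/h_0)^{3t} \ge p^2 L \, .
\]
For $w=1$ we have $\zeta \ge L$. As $w$ grows, $\zeta$ tends to $0$, falling by a factor less than $2p^2$ at each step. So we can choose $w$ with $L \le \zeta < 2p^2L$, and then $\gamma^t \le 1/\zeta$.

Removing an endpoint of each edge inside $S$ leaves an independent set, so $\abs{S}-e(S) \le \alpha$. Hence every term of the sum in~\eqref{eq:hardcore} is at most $\zeta^\alpha$, and a maximum independent set attains this value. The sum therefore lies between $\zeta^\alpha$ and $2^\nu \zeta^\alpha$. All the other factors in~\eqref{eq:rank} and~\eqref{eq:hardcore} are known. An estimate of $k(G)$ within a factor $2^\nu$ thus determines $\alpha$ within $2\nu/\log_2 \zeta < \delta\nu$.

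Finally, $t$ and $w$ depend only on $p$. So $G$ has orbits of bounded size, and its degree satisfies $n \le D\nu$ for a constant $D$. We take $c=1/D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sample}]
We reduce counting to sampling with a telescoping product, as in~\cite{jvv,diaconis-zhong}. Given a representative of a uniformly random class, conjugate it by a uniformly random element to obtain $g$, and choose $h$ uniformly from the centralizer $C_G(g)$. In class $2$ this centralizer is the kernel of the homomorphism $h \mapsto [g,h]$, so we can find it in polynomial time~\cite{seress}. Each commuting pair $(g,h)$ then arises with the same probability, $1/(k(G)\abs{G})$. An almost uniform class gives an almost uniform pair.

Take a composition series $G=G_0 > G_1 > \cdots > G_r=1$, and let $P_i$ be the number of commuting pairs in $G_i$. The subgroup $G_{i+1}$ contains at least a fraction $1/p$ of every centralizer in $G_i$. Applying this to each member of the pair in turn gives $P_{i+1}/P_i \ge 1/p^2$. So polynomially many samples from $G_i$ estimate this ratio with relative error at most $1/(10r)$, with high probability. Multiplying the estimates approximates $P_0=k(G)\abs{G}$ within a factor $2$. By Theorem~\ref{thm:approx} we get $\NP \subseteq \mathrm{BPP}$, and hence $\NP=\RP$.
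\end{proof}

\section{A dichotomy from free products}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We assume that the second alternative fails for every bound on the orbit size, and derive the first. We use the following case of the theorem of Bulatov and Grohe~\cite{bulatov-grohe}. Let $B$ be a symmetric matrix of nonnegative integers with positive diagonal, and split it into blocks according to the connected components of its support. If some block has rank greater than $1$, then computing
\[
Z_B(H) = \sum_\sigma \prod_{\{u,v\} \in E} B_{\sigma_u,\sigma_v}
\]
for undirected multigraphs $H$ is \#P-hard.

Let $\pi : K \to Q$ be a surjection with $K \in \cC$ and $Q$ abelian, and define $A$ and $\ell$ as in~\eqref{eq:spin}. The groups $G_H$ all lie in $\cC$, and $\ell(0)=\abs{\Hom(\Gamma,\ker \pi)} \ge 1$. We first show that
\begin{equation}
\label{eq:flat}
\text{$\ell$ is constant on a subgroup of $A$, and vanishes outside it.}
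\end{equation}
Given an undirected multigraph, replace each edge $\{u,v\}$ with a new vertex $o$ and two directed edges $(u,o)$ and $(v,o)$. Summing over the new vertices in~\eqref{eq:spin} gives $Z_B$ of the original graph, where
\[
B_{\phi,\phi'} = s(\phi-\phi') \quad \text{and} \quad s(\phi) = \sum_{\psi \in A} \ell(\psi+\phi)\,\ell(\psi) \, .
\]
This matrix is symmetric with positive diagonal, so by our assumption its blocks have rank $1$. The block containing $0$ is indexed by the subgroup $A_0$ generated by the support of $s$. Its principal $2 \times 2$ minors vanish, so $s(\phi)=s(0)$ for all $\phi \in A_0$. This is the case of equality in the Cauchy--Schwarz inequality, so $\ell$ is invariant under translation by $A_0$. Conversely, if $\ell(\phi)>0$ then $s(\phi) \ge \ell(\phi)\ell(0)>0$, and $\phi \in A_0$. This proves~\eqref{eq:flat}.

Next suppose that $Q=\Z_p$. We claim that every $\phi : \Gamma \to \Z_p$ has a lift to $K$. Consider the free product $F=\Z_p * \Z_p$ with its natural map $\kappa : F \to \Z_p \times \Z_p$, and let $F_0$ be the preimage of the diagonal. This is a normal subgroup of index $p$ that meets both free factors trivially, so it is free by the Kurosh subgroup theorem. We can therefore choose a homomorphism $\theta : F_0 \to K$ such that
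\[
\kappa(f) = \bigl( \pi(\theta(f)), \, \pi(\theta(f)) \bigr) \quad \text{for all } f \in F_0 \, .
\]
Let $R$ be the intersection of the conjugates of $\ker \theta$ in $F$, of which there are at most $p$. Then $F_0/R$ embeds in $K^p$, and it is normal of index $p$ in $K'=F/R$. Hence $K' \in \cC$. Moreover $R \le \ker\theta \le \ker \kappa$, so $\kappa$ induces a surjection $K' \to \Z_p \times \Z_p$.

The homomorphisms $(\phi,0)$ and $(0,\phi)$ lift to $K'$, through the two free factors. By~\eqref{eq:flat}, applied to $K'$, their sum $(\phi,\phi)$ lifts as well. The image of such a lift lies in $F_0/R$, and composing it with $\theta$ gives a lift of $\phi$ to $K$. This proves the claim.

Combining the claim with~\eqref{eq:flat}, we see that $\ell$ is constant whenever $Q=\Z_p$. In other words, if $K \in \cC$ has a normal subgroup $K_0$ of prime index $p$, then
\begin{equation}
\label{eq:mult}
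\abs{\Hom(\Gamma,K)} = \abs{\Hom(\Gamma,K_0)} \cdot \abs{\Hom(\Gamma,\Z_p)} \, .
\end{equation}
Write the abelianization of $\Gamma$ as $\Z^d \times U$ with $U$ finite. If $\Z_p \in \cC$, applying~\eqref{eq:mult} to cyclic $p$-groups gives $\abs{\Hom(U,\Z_{p^j})} = \abs{\Hom(U,\Z_p)}^j$ for all $j$. The left side is at most $\abs{U}$, so $\Hom(U,\Z_p)$ is trivial and $\abs{\Hom(\Gamma,\Z_p)}=p^d$. Using~\eqref{eq:mult} along a composition series now gives $\abs{\Hom(\Gamma,G)}=\abs{G}^d$ for every $G \in \cC$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
Let $\Delta$ be a subgroup of the least possible index $m$ that is not solvably free. It is finitely generated, so Theorem~\ref{thm:dichotomy} applies to it. Given a solvable permutation group $G$, form the wreath product $G \wr S_m$, whose orbits are $m$ times as large as those of $G$. We have the well-known formula (see e.g.~\cite{muller})
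\[
\abs{\Hom(\Gamma, G \wr S_m)} = \sum_{\xi : \Gamma \to S_m} \; \prod_{O} \abs{G}^{\abs{O}-1} \abs{\Hom(\Gamma_O,G)} \, ,
\]
where $O$ runs over the orbits of the action $\xi$, and $\Gamma_O$ is the stabilizer of a point of $O$. To verify it, view a lift of $\xi$ as a $G$-valued cocycle. On each orbit, such a cocycle is determined by a homomorphism from the stabilizer and by arbitrary values on the edges of a spanning tree.

By the minimality of $m$, each intransitive $\xi$ contributes a fixed power of $\abs{G}$. Subtracting these terms and dividing by $\abs{G}^{m-1}$, we can compute $\sum_{i=1}^r a_i f_i(G)$. Here the $a_i$ are positive constants, and the $f_i$ are the distinct functions on solvable groups of the form $\abs{\Hom(\Delta',\cdot)}$ with $\Delta'$ of index $m$.

Each $f_i$ is multiplicative over direct products, so the $f_i$ are linearly independent by Dedekind's lemma on characters. Hence there are fixed solvable groups $G_1,\ldots,G_r$ for which the matrix $(f_i(G_j))$ is invertible. Evaluating the sum at $G \times G_1, \ldots, G \times G_r$ and solving a linear system yields every $f_i(G)$, including $\abs{\Hom(\Delta,G)}$.
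\end{proof}

\section{Conclusion}

Does the dichotomy extend to all permutation groups? By Corollary~\ref{cor:index}, the only groups $\Gamma$ left to classify are those in which every subgroup of finite index is solvably free. We do not know whether such a group must satisfy $\abs{\Hom(\Gamma,G)}=\abs{G}^d$ for every finite $G$. If it must, the classification is complete.

Conjecture~\ref{conj} seems to need a further idea. Our proof of Theorem~\ref{thm:approx} uses the fact that $\Z^2$ has a single defining relation, so that each variable in~\eqref{eq:rank} is a scalar and each vertex has just two phases. With several relations the variables become vectors, and a vertex can have an intermediate phase for each subspace that they might span.

Lastly, all our hard instances have many small orbits. It would be interesting to know whether the class number remains hard to compute for transitive groups, and whether it becomes easy for primitive ones.

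\end{document}
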